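\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[super,comma]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp Bounds and Optimal Confidence Intervals for Bracketing in the Comparative Interrupted Time-Series Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Keywords}: difference-in-differences; multiple control groups; partial identification; sharp bounds; union bounds

\begin{abstract}
Hasegawa, Webster and Small showed that difference-in-differences contrasts with a lower and an upper control group bracket a treatment effect, and they based inference on the union of the two usual confidence intervals. We improve both the bracket and the interval. First, we find the identified set under their model, for any number of control groups and periods and given the full distribution of the outcomes. Its endpoints are lengths of shortest paths. It lies inside their bracket and inside the later multi-period bracket of Ye, Keele, Hasegawa and Small, and it can be a single point when those brackets are wide. Second, we give an explicit confidence interval for an effect lying between the smallest and largest of any number of estimands. It uses only estimates and standard errors, has guaranteed coverage for normal or $t$ ratios under every covariance matrix, and always lies inside the union interval. In the normal case, no rule based on these ratios can improve on it uniformly, and with two control groups it is contained in every valid symmetric interval based on them. If the correlation is known and strictly between zero and one, no uniformly shortest interval exists.
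\end{abstract}

\section*{Bracketing in the Comparative Interrupted Time Series Design and Its Limits}

A comparative interrupted time series study judges a treatment by how much more the outcome changed in a treated group than in an untreated one. The comparison is misleading if other events affect the two groups unequally. One remedy, going back to Campbell, is to use two control groups that err in opposite directions.\cite{campbell,rosenbaum} Hasegawa, Webster and Small\cite{hws} made this precise for difference-in-differences. Suppose that an unmeasured confounder is stochastically lowest in one control group and highest in the other, and that its influence on the outcome either grows or shrinks between two periods. They proved that the effect then lies between the two difference-in-differences contrasts. Their confidence interval is the smallest interval containing both of the usual two-sided intervals, an intersection-union construction.\cite{bergerhsu} We call it the union interval.

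Ye, Keele, Hasegawa and Small\cite{ye} observed that the bracket needs only an ordering of mean trends, and they extended it to many periods by adding up one-period brackets. The width of their bracket can only increase with the length of follow-up. Other authors bound departures from parallel trends using the periods before treatment.\cite{rr,ban} These results do not say how much the original model determines about the effect.

For inference, Ye et al.\cite{ye} developed a modified bootstrap and Bei\cite{bei} a conditional procedure. Both use the joint distribution of the estimators. With two estimators, checking a candidate effect amounts to testing whether two normal means have opposite signs. Russek-Cohen and Simon\cite{rcs} and Miller, Molinari and Stoye\cite{mms} calibrate a constant critical value to the correlation, and the latter authors prove that this is optimal among monotone tests for one sign of the correlation. In bracketing the estimators share a treated group, which gives the correlation the other sign. As the correlation tends to one, the calibrated interval tends to the union interval. The interval of Imbens and Manski\cite{im} avoids this loss by adapting to the width of the bounds. Its justification, however, requires estimated endpoints that are jointly normal and a width that is estimated superefficiently near zero,\cite{stoye} and the minimum and maximum of several estimators have neither property.

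In this paper, we determine the identified set (Theorem~\ref{thm:sharp}), prove that an interval of the Imbens--Manski type is nevertheless valid for brackets (Theorem~\ref{thm:valid}), and prove that it is optimal when the covariance is not used (Theorem~\ref{thm:opt}). We then revisit the study of Missouri's handgun purchaser law.

\section*{Methods: Sharp Bracketing}

\subsection*{Notation and Model}

There is a treated group $t$, one or more lower control groups $l$, and one or more upper control groups $u$. Write $G$ for a unit's group. There are finitely many before periods and after periods, and only group $t$ in the after periods is treated. The outcome in period $p$ under dose $d\in\{0,1\}$ is
\[
Y_p^{(d)}=h(\mathbf U,p)+\beta_p d+\epsilon_p ,
\]
where $\mathbf U$ is a time-invariant vector of unmeasured confounders, of any finite dimension. The data are a random sample from each group, taken either as a panel or as repeated cross sections. Outcomes have finite variance.

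The investigator declares certain pairs of periods to be \emph{linked}. We assume the following.
\begin{itemize}
\item[(A1)] $h(\cdot,p)$ is coordinatewise increasing and is integrable in each group.
\item[(A2)] The distribution of $\epsilon_p$ given $G=g$ has mean zero and is the same for all $p$ and $g$.
\item[(A3)] $\mathbf U|G=l\ \preceq\ \mathbf U|G=t\ \preceq\ \mathbf U|G=u$ for all $l$ and $u$.
\item[(A4)] If $p$ and $q$ are linked, then $h(\cdot,p)-h(\cdot,q)$ is either increasing or decreasing.
\end{itemize}
Monotonicity is meant weakly, and $\preceq$ is the usual stochastic order. With two linked periods and two control groups, this is the model of Hasegawa et al.,\cite{hws} except that they take $h$ to be bounded. Theorem~\ref{thm:sharp} covers that version too when the outcomes are bounded. Linking consecutive periods implies the trend condition of Ye et al.\cite{ye} Linking all pairs says that any two periods can be compared by how much the confounders matter in them.

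Let $m_{gp}$ be the mean observed outcome of group $g$ in period $p$. We add a \emph{null period} $\emptyset$, with $h(\cdot,\emptyset)=0$ and $m_{g\emptyset}=0$, and link it to every period. The null period and the before periods are called \emph{anchors}. For a control group $g$, put $\Delta_g(q,p)=m_{gp}-m_{gq}$. The \emph{gap} $\Gamma_p$ is the average of $m_{up}$ over upper controls minus the average of $m_{lp}$ over lower controls.

\subsection*{Sharp Bracketing Result}

Rank the periods by putting $\emptyset$ lowest and the rest in order of increasing gap, breaking ties arbitrarily. The cost of moving along a link from $q$ to $p$ is
\[
w(q,p)=\begin{cases}\min_u\Delta_u(q,p)&\text{if $q$ is ranked below $p$},\\
\min_l\Delta_l(q,p)&\text{if $q$ is ranked above $p$}.\end{cases}
\]
Let $D(q,p)$ be the least total cost of a path of links from $q$ to $p$. Call a vector of effects \emph{compatible} if some model satisfying (A1)--(A4) has those effects and reproduces the whole distribution of the observed data. For a panel, this includes the joint distribution across periods.

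\begin{theorem}\label{thm:sharp}
Given a vector of effects, set $x_p=m_{tp}-\beta_p$ for after periods and $x_a=m_{ta}$ for anchors.
\begin{itemize}
\item[(a)] The vector is compatible if and only if
\begin{equation}\label{eq:links}
x_p-x_q\le w(q,p)\quad\text{for every ordered pair of linked periods.}
\end{equation}
If the outcomes are bounded, this remains true when $h$ is required to be bounded.
\item[(b)] If some vector is compatible, the compatible values of $\beta_p$ are exactly
\begin{equation}\label{eq:sharp}
\max_a\{m_{tp}-m_{ta}-D(a,p)\}\ \le\ \beta_p\ \le\ \min_a\{m_{tp}-m_{ta}+D(p,a)\},
\end{equation}
where $a$ ranges over the anchors. One model attains the lower endpoints in all after periods at once, and another attains all the upper endpoints.
\end{itemize}
\end{theorem}

The proof is in Appendix 1. Part (a) says that the means exhaust the information in the data, and it lists all the testable implications of the model. To assume a common effect, set $\beta_p=\beta$ in (\ref{eq:links}).

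\subsection*{Comparison with Earlier Brackets}

Suppose there are two control groups, $l$ and $u$. Let $B_a(p)$ be the closed interval whose endpoints are the two contrasts $m_{tp}-m_{ta}-\Delta_g(a,p)$, $g=l,u$. For a before period $a$, this is the bracket of Hasegawa et al. For $a=\emptyset$, it is Campbell's cross-sectional bracket $[m_{tp}-m_{up},\,m_{tp}-m_{lp}]$.

\begin{corollary}\label{cor}
Suppose there are two control groups and the model holds.
\begin{itemize}
\item[(a)] If all pairs of periods are linked, the identified set for $\beta_p$ is $\bigcap_a B_a(p)$. Its length is at most $\min_a|\Gamma_p-\Gamma_a|$.
\item[(b)] Suppose that, apart from the links to $\emptyset$, exactly the consecutive periods are linked. Let $0$ be the last before period. The identified set for $\beta_p$ is $[m_{tp}-\overline x_p,\,m_{tp}-\underline x_p]$, where $\underline x_0=\overline x_0=m_{t0}$ and
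\begin{align*}
\overline x_p&=\min\{m_{up},\ \overline x_{p-1}+\max_g\Delta_g(p-1,p)\},\\
\underline x_p&=\max\{m_{lp},\ \underline x_{p-1}+\min_g\Delta_g(p-1,p)\}.
\end{align*}
Its length is at most $\min\{\Gamma_p,\ \sum_{s=1}^p|\Gamma_s-\Gamma_{s-1}|\}$.
\end{itemize}
\end{corollary}

The proof is in Appendix 2. With only the periods $0$ and $1$, the identified set is $B_0(1)\cap B_\emptyset(1)$. It equals the original bracket when $\Gamma_1\ge\Gamma_0$. When $\Gamma_1<\Gamma_0$, the original bracket has length $\Gamma_0-\Gamma_1$, whereas the identified set has length
\begin{equation}\label{eq:length}
\min\{\Gamma_0-\Gamma_1,\ m_{t0}-m_{l0},\ m_{u0}-m_{t0},\ \Gamma_1\}.
\end{equation}

The difference is larger with many periods. Deleting $m_{up}$ and $m_{lp}$ from the recursion in (b) gives the bracket of Ye et al., whose length is $\sum_{s=1}^p|\Gamma_s-\Gamma_{s-1}|$. For example, if the gaps from period $0$ onward are $1,2,1,2,\ldots$, that length is $p$. The identified set has length at most $2$ under (b), and it is a single point in every even period under (a). The gain comes from using more of the model than the trend condition, which is all that Ye et al.\ assume.

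\subsection*{Role of the Error Term}

Assumption (A2), like its counterpart in the original model, allows $\epsilon_p$ to depend on $\mathbf U$, and our construction uses this freedom. Theorem~\ref{thm:sharp} also holds if (A2) is replaced by $E[\epsilon_p\mid\mathbf U,G]=0$ (Appendix 1). Full independence of the errors is a stronger assumption, and under it the distributions do carry more information.

To see this, take a two-period panel with two control groups, and suppose that $(\epsilon_0,\epsilon_1)$ is independent of $(\mathbf U,G)$. Put $\tilde Y_1=Y_1-\beta\,1\{G=t\}$. Then $\beta$ is compatible if and only if one of the vectors
\begin{equation}\label{eq:classical}
(Y_0,\ \tilde Y_1-Y_0),\qquad(\tilde Y_1,\ Y_0-\tilde Y_1)
\end{equation}
increases stochastically from $l$ to $t$ to $u$ (Appendix 2). In particular, the bracket then holds for every quantile of $Y_1-Y_0$ as well as for its mean.

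\subsection*{Inference}

Suppose an effect $\beta$ satisfies
\begin{equation}\label{eq:hull}
\min_{1\le k\le K}\theta_k\le\beta\le\max_{1\le k\le K}\theta_k ,
\end{equation}
where $\theta_k$ has estimate $\hat\theta_k$ and standard error $s_k$. The original bracket has $K=2$. More generally, fix two controls $l,u$ and a path of $n$ links from an anchor to $p$. Choosing one of the two controls on each link gives $K=2^n$ contrasts, and they satisfy (\ref{eq:hull}) for $\beta_p$. The bracket of Ye et al.\ is the case in which the path follows the calendar.

Let $\hat\theta\sim N(\theta,\Sigma)$, where $\Sigma$ is arbitrary and may be singular. Let $s_k=S\sigma_k$, where $\sigma_k>0$ and $\sigma_k^2\ge\Sigma_{kk}$. In the \emph{normal case}, $S=1$ and $Q$ is the standard normal upper tail function. In the \emph{$t$ case}, $\nu S^2\sim\chi^2_\nu$ independently of $\hat\theta$, and $Q$ is the upper tail function of $t_\nu$. The $t$ case covers analyses of cluster means with a pooled variance estimate.\cite{dl} Fix $0<\alpha<1/2$, and define $z_\gamma$ by $Q(z_\gamma)=\gamma$.

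For a candidate effect $b$, put
\[
v_k(b)=\frac{\hat\theta_k-b}{s_k},\qquad F(b)=Q\Big(\min_kv_k(b)\Big)+Q\Big(\max_kv_k(b)\Big).
\]
Thus $F$ is the sum of the largest and smallest one-sided p-values. Our interval is
\begin{equation}\label{eq:C}
C=\{b:\ \alpha\le F(b)\le2-\alpha\}.
\end{equation}

\begin{theorem}\label{thm:valid}
Assume (\ref{eq:hull}). In both cases, and for every $K$ and $\Sigma$:
\begin{itemize}
\item[(a)] $P(\beta\in C)\ge1-\alpha$.
\item[(b)] $C$ is a nonempty closed interval contained in the union interval
\[
\Big[\min_k(\hat\theta_k-z_{\alpha/2}s_k),\ \max_k(\hat\theta_k+z_{\alpha/2}s_k)\Big].
\]
The two intervals share an endpoint $b$ only if $v_1(b)=\cdots=v_K(b)$.
\end{itemize}
\end{theorem}

The proof is in Appendix 3. Appendix 4 shows that coverage also holds, uniformly, for asymptotically normal estimators with estimated standard errors. The interval $C$ is designed to cover the effect, whereas the union interval covers the entire bracket.

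When the standard errors all equal $s$, write $\omega=(\max_k\hat\theta_k-\min_k\hat\theta_k)/s$. Then
\begin{equation}\label{eq:equal}
C=\Big[\min_k\hat\theta_k-cs,\ \max_k\hat\theta_k+cs\Big],\qquad Q(c)+Q(c+\omega)=\alpha .
\end{equation}
In the normal case with $\alpha=0.05$, the multiplier $c$ is $1.96$, $1.68$ and $1.65$ at $\omega=0$, $1$ and $2$.

The formula has several precedents. Equation (\ref{eq:equal}) is the Imbens--Manski equation\cite{im} with the observed range inserted. A sum of two tail areas is the classical p-value for an interval hypothesis about a single normal mean.\cite{hl,schervish} For $K=2$, (\ref{eq:C}) has the form of a model-averaged tail area interval with equal weights.\cite{tf} Our contribution is the coverage guarantee under (\ref{eq:hull}) and the optimality proved next.

Several paths can be used together. If $M$ paths are chosen in advance, the intersection of their intervals, each computed with $\alpha/M$, has coverage at least $1-\alpha$. In Corollary~\ref{cor}(a), one path per anchor is enough to target the identified set.

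\subsection*{Optimality of the Interval}

From now on we consider the normal case with $K\ge2$ and $s_k^2=\Sigma_{kk}$. A \emph{rule} is a closed set $\mathcal A\subset\mathbb R^K$, and it reports the confidence set $\{b:v(b)\in\mathcal A\}$. A rule is \emph{valid} if it has coverage at least $1-\alpha$ under (\ref{eq:hull}) for every nonsingular $\Sigma$. The union interval comes from a valid rule. Let $\mathcal A^*$ be the rule that reports $C$.

\begin{theorem}\label{thm:opt}
Let $\mathcal A$ be a valid rule.
\begin{itemize}
\item[(a)] If $\mathcal A\subset\mathcal A^*$, then $\mathcal A=\mathcal A^*$.
\item[(b)] Suppose $\mathcal A$ reports an interval whenever the standard errors are equal. Then, for every data set with equal standard errors, that interval is at least as long as $C$.
\item[(c)] Suppose in addition that $\mathcal A=-\mathcal A$ and that membership of $v$ in $\mathcal A$ depends only on $\min_kv_k$ and $\max_kv_k$. Then $\mathcal A$ reports a set containing $C$, for all estimates and all standard errors.
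\end{itemize}
\end{theorem}

For $K=2$, the extra conditions in (c) say only that the rule treats the two signs alike and the two control groups alike. The proof, in Appendix 5, uses only covariance matrices that arise from independent control samples sharing one treated sample. Restricting attention to that design therefore does not permit a better rule.

\subsection*{Role of a Known Correlation}

One might hope for a uniformly shortest interval when the correlation is known. For the correlations that occur in bracketing, there is none. Call a rule \emph{monotone} if its complement is the union of an increasing set and a decreasing set. The rule $\mathcal A^*$ is monotone.

\begin{proposition}\label{prop}
Fix the correlation matrix of $\hat\theta$, and require validity only for that matrix.
\begin{itemize}
\item[(a)] If the standard errors all equal $s$, the set reported by a valid monotone rule contains all of $C$ except possibly a piece at each end of length at most
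\[
s\,\frac{\exp(-z_\alpha\omega-\omega^2/2)}{z_\alpha+\omega}.
\]
\item[(b)] If $K=2$ and the correlation is in $(0,1)$, no valid rule is contained in every valid monotone rule.
\end{itemize}
\end{proposition}

The proof is in Appendix 6. At $\alpha=0.05$, the bound in (a) is below $0.045s$ when $\omega=1$ and below $0.002s$ when $\omega=2$. So even with a known covariance, monotone rules can gain appreciably only when the estimated bracket is narrow.

\section*{Application: Missouri's Repeal of Its Handgun Purchaser Law}

Hasegawa et al.\cite{hws} compared firearm homicide rates per 100,000 in 1999--2007 and 2008--2016. The rate went from $2.7$ to $3.2$ in the lower control states, from $4.7$ to $6.1$ in Missouri, and from $5.2$ to $5.3$ in the upper control states. These values give $B_0(1)=[0.9,1.3]$ and $B_\emptyset(1)=[0.8,2.9]$. By Theorem~\ref{thm:sharp}, the published bracket $[0.9,1.3]$ is sharp at these means.

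The published 95\% intervals for the two contrasts are $[0.6,1.2]$ and $[0.9,1.7]$. They imply standard errors of about $0.153$ and $0.204$. With these rounded inputs, (\ref{eq:C}) gives $[0.65,1.64]$ in place of $[0.6,1.7]$. The total allowance for sampling error beyond the bracket falls by about 16\%. Any valid monotone rule using these two ratios must report $(0.648,1.636)$, to the digits shown (Appendix 6), so knowing their correlation would add almost nothing. Like the published interval, this calculation relies on the Poisson model for death counts.

\section*{Conclusion and Discussion}

The bracketing model determines the effect up to the interval (\ref{eq:sharp}) and no further. For a single bracket, the interval (\ref{eq:C}) can replace the union interval without any further input, and it is optimal among rules based on the estimates' ratios to their standard errors, in the senses of Theorem~\ref{thm:opt}.

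Some limits remain. Coverage of $C$ relies on joint normality, exact or asymptotic, whereas the union interval needs only valid marginal intervals. We do not claim that $C$ dominates procedures that use the covariance.\cite{ye,bei,rcs,mms} For example, when the correlation is known and in $(0,1)$, the calibrated constant critical value can be better for narrow brackets, while $C$ is better for sufficiently wide ones. We prove no optimality for the $t$ case or for the intersection of intervals over several paths. Finally, we have not found the identified set for repeated cross sections under fully independent errors.

\section*{Appendix}

\subsection*{Appendix 1: Proof of Theorem~\ref{thm:sharp}}

We need a distributional analogue of Kwapie\'n's theorem that bounded mean-zero functions are coboundaries.\cite{kwapien} We include a direct proof.

\begin{lemma}\label{lem:cob}
Let $R$ have mean zero and finite variance. On an extension of the probability space, $R=A-A'$, where $A$ and $A'$ have the same distribution and mean zero. They are bounded if $R$ is.
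\end{lemma}

\begin{proof}
We may assume $\kappa=ER^+=ER^->0$. Given $R$, draw $W$ from the density $y\mapsto P(R^->y)/\kappa$ on $(0,\infty)$ if $R>0$, and from $y\mapsto P(R^+>y)/\kappa$ if $R<0$. Put $W=0$ if $R=0$. Then $EW\le ER^2/(2\kappa)$, and $W$ is bounded if $R$ is. Set $A=R^++W$ and $A'=R^-+W$.

For $s>0$, write $\pi_\pm=P(R^\pm>0)$, $\pi_0=P(R=0)$ and $f_\pm=E[e^{-sR^\pm};R^\pm>0]$. The density $P(R^\pm>y)/\kappa$ has Laplace transform $(\pi_\pm-f_\pm)/(s\kappa)$. Hence
\[
Ee^{-sA}=\pi_0+\frac{f_+(\pi_--f_-)+\pi_-(\pi_+-f_+)}{s\kappa}
=\pi_0+\frac{\pi_+\pi_--f_+f_-}{s\kappa}.
\]
This is symmetric in the two signs, so it also equals $Ee^{-sA'}$. Subtract the common mean from $A$ and $A'$.
\end{proof}

\emph{Necessity in (a).} Let $q$ and $p$ be linked, with $q$ ranked below $p$. Put $\mu_g=E[h(\mathbf U,p)-h(\mathbf U,q)\mid G=g]$. Then $\mu_t=x_p-x_q$, and $\mu_g=\Delta_g(q,p)$ for controls. By truncation, (A3) orders the means of all integrable increasing functions.

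If $h(\cdot,p)-h(\cdot,q)$ is increasing, as it is when $q=\emptyset$, then $\mu_l\le\mu_t\le\mu_u$ for all $l,u$. Otherwise it is decreasing, and $\mu_u\le\mu_t\le\mu_l$ for all $l,u$. In that case the average of the $\mu_u$ minus the average of the $\mu_l$ is $\Gamma_p-\Gamma_q\ge0$, so all the $\mu_g$ are equal. In both cases,
\begin{equation}\label{eq:ordered}
\max_l\Delta_l(q,p)\le x_p-x_q\le\min_u\Delta_u(q,p).
\end{equation}
These are the inequalities (\ref{eq:links}) for the two directions of the link.

\emph{Sufficiency in (a).} Suppose (\ref{eq:ordered}) holds on every link. In group $g$, let $R_g$ be the vector of centered outcomes $Y_p-m_{gp}$, $p\ne\emptyset$. For repeated cross sections, give it any joint distribution with the observed marginals. Applying Lemma~\ref{lem:cob} to each coordinate gives $R_g=A_g-A_g'$, where $A_{gp}$ and $A'_{gp}$ have a common mean-zero distribution $\lambda_{gp}$.

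Let $H$ be a vector with independent coordinates, where $H_p$ has as its distribution the convolution of the $\lambda_{g'q}$ over all groups $g'$ and all periods $q\ne p,\emptyset$. Let $\tilde A_g$ be the sum of a copy of $H$ and copies of the vectors $A_{g'}$, $g'\neq g$. Take these copies independent of each other and of $(A_g,A_g')$. In group $g$, define
\[
N=A_g+\tilde A_g,\qquad \epsilon=-(A'_g+\tilde A_g).
\]
Then $N+\epsilon=R_g$. The distribution of the vector $N$ is the convolution of those of $H$ and of all the $A_{g'}$, so it does not depend on $g$. The distribution of $-\epsilon_p$ is the convolution of all the $\lambda_{g'q}$, so it depends on neither $g$ nor $p$. Thus (A2) holds.

List the periods by rank as $p_0=\emptyset,p_1,\ldots,p_n$, and put $N_\emptyset=0$. Let $\mathbf U=(V,W)$, where $W_i=N_{p_i}-N_{p_{i-1}}$ and $V$ has one coordinate for each control group. Set $V=-e_l$ in group $l$, $V=0$ in group $t$ and $V=e_u$ in group $u$, where $e_k$ is a unit vector. The vector $V$ is constant within groups and ordered across them, and $W$ has the same distribution in all groups. Thus (A3) holds. Define
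\[
h(\mathbf U,p_j)=x_{p_j}+\sum_l(x_{p_j}-m_{lp_j})V_l+\sum_u(m_{up_j}-x_{p_j})V_u+\sum_{i\le j}W_i .
\]
If $q$ and $p$ are linked and $q$ is ranked below $p$, then (\ref{eq:ordered}) shows that the affine function $h(\cdot,p)-h(\cdot,q)$ has nonnegative slopes. This gives (A4), and the links to $\emptyset$ give (A1).

Finally, $h(\mathbf U,p)$ equals $m_{gp}+N_p$ in a control group $g$ and $x_p+N_p$ in group $t$. Adding $\epsilon_p$, and $\beta_p$ where there is treatment, returns the observed outcome vector. If the outcomes are bounded, so is $\mathbf U$. Truncating each argument of $h$ outside a large interval then makes $h$ bounded and preserves every monotonicity.

For the variant with $E[\epsilon_p\mid\mathbf U,G]=0$ in place of (A2), use the same $h$ with $N=0$ and $\epsilon=R_g$.

\emph{Part (b).} This is the standard solution of a system of difference constraints. Let $x$ satisfy (\ref{eq:links}). Summing along paths shows that no cycle has negative cost, so $D$ is finite and $D(a,a)=0$. It also shows that $\underline x\le x\le\overline x$, where
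\[
\overline x_p=\min_a\{m_{ta}+D(a,p)\},\qquad \underline x_p=\max_a\{m_{ta}-D(p,a)\}.
\]
At an anchor $a$, these inequalities and $D(a,a)=0$ give $\underline x_a=\overline x_a=m_{ta}$. On each link, $D(a,p)\le D(a,q)+w(q,p)$ and $D(q,a)\le w(q,p)+D(p,a)$. Hence $\overline x$ and $\underline x$ satisfy (\ref{eq:links}), and so does every convex combination of them. Now apply (a). \qed

\subsection*{Appendix 2: Proofs of Corollary~\ref{cor}, (\ref{eq:length}) and (\ref{eq:classical})}

With two controls, $\Delta_u(q,p)-\Delta_l(q,p)=\Gamma_p-\Gamma_q$, and the model implies $\Gamma_p\ge0$. Therefore $w(q,p)=\max_g\Delta_g(q,p)$. Each $\Delta_g$ is additive along paths, so a direct link costs no more than any other path with the same ends. If all pairs are linked, then $D=w$, and (\ref{eq:sharp}) is $\bigcap_aB_a(p)$. Since $B_a(p)$ has length $|\Gamma_p-\Gamma_a|$, part (a) follows.

For (b), a path attaining $\overline x_p$ can be taken to repeat no period. It can also be taken to meet an anchor only at its start, because $m_{ta'}\le m_{ta}+D(a,a')$ for anchors $a,a'$. Such a path either runs forward from $0$, or jumps from $\emptyset$ to an after period $q$ and then runs directly to $p$. If $q>p$, it costs at least $w(\emptyset,p)=m_{up}$. The recursion for $\overline x_p$ takes the minimum over the remaining paths. The same argument with paths reversed gives $\underline x_p$. The bound on the length follows from the recursions.

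For (\ref{eq:length}), put $a=m_{t0}-m_{l0}$ and $b=m_{u0}-m_{t0}$, so that $a,b\ge0$ and $a+b=\Gamma_0$. The two brackets say that $x_1-m_{l1}$ lies between $a$ and $\Gamma_1-b$ and also lies in $[0,\Gamma_1]$. If $\Gamma_1\ge\Gamma_0$, the first condition implies the second. Otherwise the intersection has length $\min(a,\Gamma_1)-\max(0,\Gamma_1-b)$, which equals (\ref{eq:length}).

For (\ref{eq:classical}), fix $(\epsilon_0,\epsilon_1)$. The first vector is an increasing function of $\mathbf U$ if $h(\cdot,1)-h(\cdot,0)$ is increasing, and the second is if that difference is decreasing. By independence, averaging over the errors preserves the stochastic order. Conversely, let $\mathbf U$ be whichever vector is ordered, and take the errors to be zero. Let $h$ equal $U_1$ in the period of that vector's first coordinate and $U_1+U_2$ in the other period. \qed

\subsection*{Appendix 3: Proof of Theorem~\ref{thm:valid}}

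We use the facts that $Q$ is decreasing, is convex on $[0,\infty)$, and satisfies $Q(-z)=1-Q(z)$. Also, $Q(z)<\alpha$ implies $z>0$.

\begin{lemma}\label{lem:tails}
Let $x,y\ge0$, and let $r$ be a positive nondecreasing function. If $a,b>0$ satisfy
\begin{align}
Q(a-xr(a))+Q(a+yr(a))&<\alpha,\label{eq:a}\\
Q(b-yr(b))+Q(b+xr(b))&<\alpha,\label{eq:b}
\end{align}
then $Q(a)+Q(b)<\alpha$.
\end{lemma}

\begin{proof}
All four arguments of $Q$ are positive. Exchanging $(a,x)$ with $(b,y)$ if necessary, assume $a\le b$. Put $X=xr(a)$ and $Y=yr(a)$. If $y\le x$, convexity gives
\[
Q(a)+Q(b)\le2Q(a)\le2Q\big(a-\tfrac12(X-Y)\big)\le Q(a-X)+Q(a+Y)<\alpha .
\]
If $y>x$, the function $\tau\mapsto Q(b-y\tau)+Q(b+x\tau)$ is convex on $[0,r(b)]$ and has positive derivative at zero, so it is increasing there. Since $r(a)\le r(b)$, we get $Q(b-Y)+Q(b+X)<\alpha$. Let $c=\min(a-X,b-Y)>0$. By this last inequality or by (\ref{eq:a}), $Q(c)+Q(c+X+Y)<\alpha$. Convexity now gives
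\[
Q(a)+Q(b)\le Q(c+X)+Q(c+Y)\le Q(c)+Q(c+X+Y)<\alpha.\qedhere
\]
\end{proof}

\emph{Part (a).} Write $v_k=v_k(\beta)=(\delta_k+\xi_k)/S$, where $\delta_k=(\theta_k-\beta)/\sigma_k$ and $\xi$ is a centered normal vector with variances at most one. By (\ref{eq:hull}), there are weights $\lambda_k\ge0$ summing to one with $\sum_k\lambda_k\delta_k=0$. Put
\[
L=\sum_k\lambda_k\xi_k=S\sum_k\lambda_kv_k .
\]
The event $F(\beta)<\alpha$ forces every $v_k>0$. The event $F(\beta)>2-\alpha$ is the same event for $-v$, so it forces every $v_k<0$. If $L=0$ almost surely, both events have probability zero.

Otherwise we condition on a regression residual, as is usual in conditional inference.\cite{bei} Let
\[
Z=L/\mathrm{sd}(L),\qquad \rho_k=\mathrm{Cov}(\xi_k,Z)\le1,\qquad \eta_k=\delta_k+\xi_k-\rho_kZ .
\]
The vector $\eta$ is independent of $(Z,S)$, and $\sum_k\lambda_k\eta_k=0$. Hence $x=-\min_k\eta_k$ and $y=\max_k\eta_k$ are nonnegative. Let $T=Z/S$, which has upper tail function $Q$. Then $v_k=\rho_kT+\eta_k/S$.

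If $F(\beta)<\alpha$, then $L>0$, so $T>0$ and $v_k\le T+\eta_k/S$ for every $k$. It follows that
\begin{equation}\label{eq:up}
Q(T-x/S)+Q(T+y/S)<\alpha .
\end{equation}
Likewise, if $F(\beta)>2-\alpha$, then $-T>0$ and
\begin{equation}\label{eq:down}
Q(-T-y/S)+Q(-T+x/S)<\alpha .
\end{equation}

In the normal case, condition on $\eta$ and put $r\equiv1$. In the $t$ case, condition on $\eta$ and on $\Lambda=Z^2+\nu S^2$, and put $r(a)=\{(\nu+a^2)/\Lambda\}^{1/2}$. In both cases $T$ is independent of the conditioning variables, and $1/S=r(|T|)$.

Let $\mathcal I$ be the set of $a>0$ satisfying (\ref{eq:a}), and let $\mathcal J$ be the set of $b>0$ satisfying (\ref{eq:b}). By (\ref{eq:up}) and (\ref{eq:down}), the conditional probability that $\beta\notin C$ is at most
\[
P(T\in\mathcal I)+P(-T\in\mathcal J)\le Q(\inf\mathcal I)+Q(\inf\mathcal J),
\]
where an empty set contributes zero. If both sets are nonempty, this is at most $\alpha$ by Lemma~\ref{lem:tails}. If only one is nonempty, each of its elements $a$ has $Q(a)<\alpha$ by the defining inequality, so the bound is again $\alpha$. Averaging proves (a).

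\emph{Part (b).} The function $F$ is continuous and increases strictly from $0$ to $2$, so $C$ is a nonempty closed interval. At the lower endpoint $b$ of the union interval, $\min_kv_k(b)=z_{\alpha/2}$. Hence $F(b)\le\alpha$, with equality only if all the $v_k(b)$ agree. The upper endpoint is symmetric. \qed

\subsection*{Appendix 4: Uniform Coverage in Large Samples}

Fix $K$ and a family of distributions satisfying (\ref{eq:hull}), and let $Q$ be the normal tail. Suppose there are constants $\sigma_{nk}>0$, depending on the distribution, with the following properties. Along every sequence of distributions in the family, $s_{nk}/\sigma_{nk}\to1$ in probability. Also, every subsequence has a further subsequence on which the vector with coordinates $(\hat\theta_{nk}-\theta_k)/\sigma_{nk}$ converges in distribution to a centered normal vector $\xi$ with variances at most one. We claim that the worst-case coverage of $C$ has lower limit at least $1-\alpha$.

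Take any sequence of distributions, and pass to a subsequence on which also $(\theta_k-\beta)/\sigma_{nk}\to\delta_k\in[-\infty,\infty]$. Then $\min_k\delta_k\le0\le\max_k\delta_k$, and $v(\beta)$ converges in distribution to $\delta+\xi$ in $[-\infty,\infty]^K$. The function $f(v)=Q(\min_kv_k)+Q(\max_kv_k)$ is continuous on that space. By the portmanteau theorem, the upper limit of the noncoverage probability is at most $P\{f(\delta+\xi)\notin(\alpha,2-\alpha)\}$.

For $\alpha<\alpha'<1/2$, this is at most $P\{f(\delta+\xi)\notin[\alpha',2-\alpha']\}$. If each $\delta_k$ is truncated to $[-M,M]$, Theorem~\ref{thm:valid} bounds the latter probability by $\alpha'$. The event is defined by an open set, so Fatou's lemma preserves the bound as $M\to\infty$. Letting $\alpha'$ decrease to $\alpha$ proves the claim. \qed

\subsection*{Appendix 5: Proof of Theorem~\ref{thm:opt}}

Let $\mathbf 1$ be the vector of ones. Every point of $\mathbb R^K$ lies on exactly one line $\{z\mathbf 1+\eta:z\in\mathbb R\}$ with $\max_k\eta_k=-\min_k\eta_k$. Fix such an $\eta$, and call this common value $d$. Let $J=\{z:z\mathbf 1+\eta\in\mathcal A\}$, which is closed. The corresponding set for $\mathcal A^*$ is $[-g,g]$, where $g>0$ solves
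\[
Q(g-d)+Q(g+d)=\alpha .
\]

For $\mu=\pm d$, the mean vector $\mu\mathbf 1+\eta$ for $v(\beta)$ satisfies (\ref{eq:hull}). Give the coordinates a common correlation $\rho$, and let $\rho$ increase to one. Then $v(\beta)$ converges in distribution to $(\mu+Z)\mathbf 1+\eta$, where $Z$ is standard normal. Since $\mathcal A$ is closed and valid, the portmanteau theorem gives
\begin{equation}\label{eq:line}
P(\mu+Z\in J)\ge1-\alpha=P(|\mu+Z|\le g),\qquad\mu=\pm d .
\end{equation}

For (a), a proper closed subset of $[-g,g]$ would violate (\ref{eq:line}). Hence $J=[-g,g]$ on every line.

For (b), when the standard errors equal $s$, the vector $v(b)$ moves along one such line as $b$ varies. The reported set is then a reflected and shifted copy of $sJ$, so $J$ is an interval. If it is bounded, let it have center $c$ and half-length $\ell$. Choose $\mu=\pm d$ with $|c-\mu|\ge d$. Then
\[
1-\alpha\le P(|\mu+Z-c|\le\ell)\le P(|d+Z|\le\ell),
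\]
so $\ell\ge g$.

For (c), the vectors $-(z\mathbf 1+\eta)$ and $-z\mathbf 1+\eta$ have the same minimum and maximum. Hence $J=-J$, and by (b), $J\supset[-g,g]$. This holds on every line, so $\mathcal A\supset\mathcal A^*$. \qed

\subsection*{Appendix 6: Proof of Proposition~\ref{prop}}

\emph{Part (a).} We use a familiar argument for monotone tests.\cite{lehmann,mms} Suppose $v$ belongs to the increasing part of the complement of the rule and $v_j<z_\alpha$ for some $j$. Give coordinate $j$ mean zero, and let the other means tend to $+\infty$. This respects (\ref{eq:hull}), but the noncoverage probability has lower limit at least $Q(v_j)>\alpha$, a contradiction. The decreasing part is handled symmetrically. Thus, whatever the standard errors, a valid monotone rule reports every point of
\[
\Big(\min_k(\hat\theta_k-z_\alpha s_k),\ \max_k(\hat\theta_k+z_\alpha s_k)\Big).
\]
It remains to bound $c-z_\alpha$ in (\ref{eq:equal}). With $\phi$ the normal density,
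\[
(c-z_\alpha)\phi(c)\le Q(z_\alpha)-Q(c)=Q(c+\omega)\le\frac{\phi(c+\omega)}{c+\omega}.
\]
Divide by $\phi(c)$ and use $c\ge z_\alpha$.

\emph{Part (b).} For $c>0$, let $\mathcal A_c$ be the rule that rejects when both $v_k$ exceed $c$ or both are below $-c$.\cite{rcs,mms} It accepts when $|v_1+v_2|\le2c+|v_1-v_2|$. The sum and the difference are independent, so for a fixed difference of means the rejection probability increases with the absolute value of the sum of means. By symmetry, its supremum under (\ref{eq:hull}) is therefore $\Pi(c)=\sup_{d\ge0}\pi(c,d)$, where $\pi(c,d)$ is the rejection probability at means $(0,d)$.

Let $(\xi_1,\xi_2)$ be standard bivariate normal with the given correlation $\rho\in(0,1)$. Then
\[
\pi(c,d)-Q(c)=P(\xi_1<-c,\ \xi_2<-c-d)-P(\xi_1>c,\ \xi_2\le c-d).
\]
Conditioning on $\xi_2$ shows that the first term is at least $Q(c+d)/2$ once $\rho(c+d)\ge c$. The second event implies $\xi_2-\rho\xi_1\le c-d$, so the second term is at most $Q\{(d-c)/\sqrt{1-\rho^2}\}$. The difference is therefore positive for large $d$, and it tends to zero as $d\to\infty$. Hence $\Pi(c)>Q(c)$, and the supremum is attained.

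The function $\Pi$ is continuous, because $\pi$ is Lipschitz in $c$ uniformly in $d$. Also $\Pi(c)\le2Q(c)$. So there are $c^*>z_\alpha$ and $d^*\ge0$ with $\Pi(c^*)=\pi(c^*,d^*)=\alpha$.

Both $\mathcal A_{c^*}$ and $\mathcal A^*$ are valid and monotone. There is a nonempty open set of points, with $z_\alpha<v_1<c^*$ and $v_2$ large, that $\mathcal A^*$ rejects and $\mathcal A_{c^*}$ accepts. Any rule contained in both therefore rejects with probability greater than $\alpha$ at means $(0,d^*)$, and so is not valid. \qed

\end{document}
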